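\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{definition}[theo]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}_W}
\newcommand{\An}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hamb}{H_{\mathrm{CR}}^{amb}(\mathcal{X}_W;\mathbb{C})}
\newcommand{\Hnar}{H_{\mathrm{FJRW}}^{nar}(W)}
\newcommand{\IGW}{I_{\mathrm{GW}}^{small}}
\newcommand{\ILG}{I_{\mathrm{FJRW}}^{small}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The LG/(Fano, General Type) Correspondence]{A Geometric Series Proof of the LG/(Fano, General Type) Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

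\begin{abstract}
Acosta's LG/(Fano, general type) correspondence relates the Gromov-Witten and FJRW $I$-functions of a non-Calabi-Yau hypersurface in weighted projective space. A unique surjective linear map sends the convergent $I$-function to a function whose asymptotic expansion is the divergent one. We give a short proof that uses neither Borel summation nor Mellin-Barnes integrals. On functions that decay to order $n$ in a sector, the Picard-Fuchs operator is a product of invertible first order factors, up to a relative error $O(1/n)$. It can therefore be inverted by a geometric series. This yields existence and uniqueness together, for Fano and general type hypersurfaces at once, on an explicit class of sectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to give an elementary proof of the main result of \cite{Acosta}, the genus zero correspondence between the FJRW theory of a quasi-homogeneous polynomial $W$ and the Gromov-Witten theory of the hypersurface $\X=\{W=0\}$. If $\X$ is Calabi-Yau, the two $I$-functions are related by analytic continuation \cite{CR,CIR}. Otherwise one of them diverges, and it takes values in a smaller state space than the other. Acosta discovered that the divergent $I$-function is the asymptotic expansion of a linear projection of the convergent one.

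The difficulty is to realize a divergent solution of the Picard-Fuchs equation by a true solution. In \cite{Acosta}, and in the extensions by Acosta and Shoemaker \cite{AS1,AS2}, this is done by Borel summation. One regularizes the series, derives a second differential equation, uses it to continue and bound the regularized function, takes a Laplace transform, applies Watson's lemma, and transforms the equation back. A second route goes through the Mellin-Barnes integrals of Barnes and Meijer \cite{Barnes,Luke}, which Shen-Zhang \cite{SZ} and Shen-Shoemaker \cite{SS} have applied to closely related problems. It rests on Stirling's formula and a residue calculation. In either approach, uniqueness of the projection requires a further argument, to exclude solutions whose expansion is zero. A third route is the general theory of irregular singularities, in which the equation is first brought to a normal form \cite{Wasow,CGM}.

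We work directly with the Picard-Fuchs operator. Existence and uniqueness both come from one operator identity, Equation (\ref{key}). The only analytic tools are Cauchy's estimate, the solution of a first order linear equation, and the geometric series. Logarithmic terms need no separate treatment. Like Borel summation, and unlike the Mellin-Barnes method, the argument does not give a closed formula for the projection.

\subsection{Statement of Results}

Our hypotheses are those of \cite{Acosta}. The polynomial $W$ is non-degenerate, of degree $d$ and weights $w_1,\dots,w_N$, with $\gcd(w_1,\dots,w_N)=1$ and $w_j\mid d$ for all $j$. The symmetry group is generated by the exponential grading element. Put
\[
\kappa:=d-\sum_{j}w_j\neq0,\qquad r:=|\kappa|,\qquad q_j:=\frac{w_j}{d},\qquad C:=d^d\prod_{j}w_j^{-w_j}.
\]
The two small $I$-functions \cite{CCLT,Acosta} are the series
\begin{align}
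\IGW(q,1)&=\sum_{\substack{n\geq0\\ \exists j:\ w_jn\in\Z}}q^{P+n}\,
\frac{\prod_{b=1}^{dn}(dP+b)}{\prod_{j}\prod_{0<b\leq w_jn,\ \langle b\rangle=\langle w_jn\rangle}(w_jP+b)}\,\mathbf{1}_{\langle-n\rangle},\label{IGW}\\
\ILG(t,-1)&=\sum_{k\in\mathbf{Nar}}\sum_{l\geq0}\frac{(-t)^{dl+k+1}}{(dl+k)!}
\prod_{j}\frac{(-1)^{\lfloor q_j(dl+k)\rfloor}\,\Gamma(q_j(dl+k+1))}{\Gamma(q_j+\langle q_jk\rangle)}\,\phi_k.\label{ILG}
\end{align}
Here $\langle\cdot\rangle$ is the fractional part and $P$ is the hyperplane class. The series take values in the ambient cohomology $\Hamb$ and in the narrow state space $\Hnar$, whose bases are recalled in Section \ref{setup}.

We use a coordinate $u$ that places the irregular singular point at infinity in both cases, together with a constant $c$:
\begin{equation}\label{coordinate}
q=u^{-\kappa},\qquad t=q^{-1/d}=u^{\kappa/d},\qquad
c:=\begin{cases}r^rC&\text{if }\kappa<0,\\ (-r)^r/C&\text{if }\kappa>0.\end{cases}
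\end{equation}

\begin{definition}
Let $S=\{u\neq0:|\arg u-\psi|<\sigma\}$, with $0<\sigma\leq\pi/2$, be a sector equipped with a branch of $\log u$. We call $S$ \emph{admissible} if each of the $r$ functions $e^{\alpha u}$, where $\alpha^r=c$, is unbounded on $S$.
\end{definition}

For instance, every half-plane ($\sigma=\pi/2$) is admissible, apart from the $r$ half-planes $\re(\alpha u)<0$. In the Fano case the functions $e^{\alpha u}$ are the exponential factors of Acosta's massive vacuum solutions.

\medskip
\noindent\textbf{Fano case:} $\kappa<0$. Here $u\to\infty$ means $q\to\infty$.

\begin{theo}[Genus zero LG/Fano Correspondence]\label{fano}
Let $\kappa<0$ and let $S$ be admissible. There is exactly one linear map $L_{\mathrm{GW}}:\Hamb\to\Hnar$ with
\[
L_{\mathrm{GW}}\cdot\IGW(q,1)\sim\ILG(t=q^{-1/d},-1)\qquad\text{as $u\to\infty$ in $S$.}
\]
Its rank is $\dim\Hnar$, and its kernel has dimension $r$.
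\end{theo}

\noindent\textbf{General type case:} $\kappa>0$. Here $u\to\infty$ means $t\to\infty$.

\begin{theo}[Genus zero LG/General type Correspondence]\label{general}
Let $\kappa>0$ and let $S$ be admissible. There is exactly one linear map $L_{\mathrm{FJRW}}:\Hnar\to\Hamb$ with
\[
L_{\mathrm{FJRW}}\cdot\ILG(t,-1)\sim\IGW(q=t^{-d},1)\qquad\text{as $u\to\infty$ in $S$.}
\]
Its rank is $\dim\Hamb$, and its kernel has dimension $r$.
\end{theo}

These are Theorems 1.3 and 1.5 of \cite{Acosta}, where the sector is left unspecified. (In the second statement we have corrected misprints in the sign of $\kappa$ and in the target of the map.) Some condition on the sector is needed for uniqueness, as Section \ref{example} shows. The mirror theorem and the full cohomological correspondence of \cite{Acosta} are separate results, which we neither use nor reprove.

\subsection{Plan of the paper}
In Section \ref{PF} we check that both $I$-functions solve one hypergeometric equation. In Section \ref{matching} we invert the corresponding operator, deduce the two theorems, and work out an example.

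\subsection{Acknowledgments}
The correspondence is due to Acosta. So is the idea of obtaining the linear map by expanding a true solution in the components of the convergent $I$-function. The computation in Section \ref{PF} is standard; compare \cite{Acosta,CIR}. Correcting a truncated formal solution by successive approximations, with integration along rays, is a classical method \cite{Wasow,Olver}. What we have not found in the literature is the use of the factorization (\ref{key}) and the norms (\ref{norm}), which make $1/n$ the small parameter and avoid any reduction to normal form.

\section{The Picard-Fuchs Equation}\label{PF}

\subsection{The set-up}\label{setup}

Let $E:=\{0,\frac1d,\dots,\frac{d-1}{d}\}$. For $f\in E$ let $N_f$ be the number of indices $j$ with $w_jf\in\Z$, and let $F:=\{f\in E:N_f\geq1\}$. Then $N_{\langle-f\rangle}=N_f$. Since $w_j\mid d$, we also have $\sum_{f\in E}N_f=\sum_jw_j$.

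The sector of the inertia stack of $\X$ indexed by $f\in F$ is a hypersurface of dimension $N_f-2$, empty if $N_f=1$. Accordingly, $\Hamb$ has the basis
\[
P^i\mathbf{1}_f\qquad(f\in F,\ 0\leq i\leq N_f-2),
\]
and $P^{N_f-1}\mathbf{1}_f=0$. The space $\Hnar$ has a basis $\phi_k$ indexed by $\mathbf{Nar}:=\{k:\frac{k+1}{d}\in E\setminus F\}$. Define
\[
A(x):=\prod_{f\in E\setminus F}(x+1-f),\qquad B(x):=\prod_{f\in F}(x-f)^{N_f-1}.
\]
Then
\begin{equation}\label{degrees}
\deg A=\dim\Hnar,\qquad\deg B=\dim\Hamb,\qquad\deg A-\deg B=\kappa.
\end{equation}
Counting linear factors gives
\begin{equation}\label{ratio}
\frac{\prod_{b=1}^d(dx+b)}{\prod_j\prod_{b=1}^{w_j}(w_jx+b)}=C\prod_{f\in E}(x+1-f)^{1-N_f}=\frac{C\,A(x)}{B(x+1)}.
\end{equation}

\subsection{The $I$-functions as solutions}

\begin{lemma}\label{solutions}
With $t=q^{-1/d}$, both series $(\ref{IGW})$ and $(\ref{ILG})$ formally satisfy
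\begin{equation}\label{PFq}
\bigl[B(D_q)-Cq\,A(D_q)\bigr]y=0,\qquad D_q:=q\frac{d}{dq}.
\end{equation}
The components of each series are linearly independent. The series $(\ref{IGW})$ converges for all $q\neq0$ if $\kappa<0$, and $(\ref{ILG})$ converges for all $t$ if $\kappa>0$.
\end{lemma}

\begin{proof}
Write (\ref{IGW}) as $\sum q^{P+n}\gamma_n$, with $n\in F+\Z_{\geq0}$. Equation (\ref{ratio}) at $x=P+n$ gives
\[
B(P+n+1)\gamma_{n+1}=C\,A(P+n)\gamma_n.
\]
For $f\in F$ we have $B(P+f)\gamma_f=0$, because $P^{N_f-1}$ divides $B(P+f)$. These two relations amount to (\ref{PFq}).

Write (\ref{ILG}) as $\sum q^{-s}\delta_s$, with $s=l+\frac{k+1}{d}\in(E\setminus F)+\Z_{\geq0}$. From $\Gamma(x+1)=x\Gamma(x)$ we get
\[
\delta_{s+1}\prod_{b=0}^{d-1}(-ds-b)=\delta_s\prod_j\prod_{b=0}^{w_j-1}(-w_js-b).
\]
By (\ref{ratio}) at $x=-s-1$, this says that $C\,A(-s-1)\delta_{s+1}=B(-s)\delta_s$. For $f\in E\setminus F$ we have $A(-f)=0$, because $1-f\in E\setminus F$. Again (\ref{PFq}) follows.

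For $f\in F$, the coefficient of $q^f(\log q)^i$ in (\ref{IGW}) is $P^i\gamma_f/i!$. The class $\gamma_f$ is $\mathbf{1}_{\langle-f\rangle}$ times a polynomial in $P$ with non-zero constant term, so these coefficients span $\Hamb$. Likewise $\delta_{(k+1)/d}$ is a non-zero multiple of $\phi_k$. Hence no non-zero linear form annihilates either series.

Convergence follows from the two recursions, Equation (\ref{degrees}) and the ratio test.
\end{proof}

We now merge the two cases. Let $I$ be (\ref{IGW}) if $\kappa<0$ and (\ref{ILG}) if $\kappa>0$, and let $\widehat I$ be the other series. Let $H$ and $\widehat H$ be the spaces in which they take values. Put $\partial:=d/du$ and $\theta:=u\partial$, so that $D_q=-\theta/\kappa$. After multiplication on the left by a monomial in $u$, Equation (\ref{PFq}) becomes $\D y=0$, where
\begin{equation}\label{PFu}
\D:=U(\theta)-c\,u^rV(\theta),\qquad U,V\text{ monic},\qquad\deg U=\deg V+r,
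\end{equation}
and $c$ is the constant in (\ref{coordinate}). If $\kappa<0$, then $U$ and $V$ are the monic multiples of $B(x/r)$ and $A(x/r)$. If $\kappa>0$, they are the monic multiples of $A(-x/r)$ and $B(-x/r)$. In both cases $\deg U=\dim H$ and $\deg V=\dim\widehat H$.

\begin{cor}\label{basis}
On any sector $S$, the components of $I$ form a basis of the holomorphic solutions of $\D y=0$.
\end{cor}

\begin{proof}
The equation has order $\dim H$ and no singular point in $S$. The components of $I$ are independent as series. They are therefore independent as functions, since a non-zero combination is dominated by its leading term as $u\to0$.
\end{proof}

\section{Quantum correspondence: inverting the Picard-Fuchs operator}\label{matching}

\subsection{Asymptotic expansions}

Fix an admissible sector $S=\{|\arg u-\psi|<\sigma\}$. For an integer $n$, let $\An_n$ be the space of holomorphic functions on $S$ that are $O(|u|^{-n})$ as $u\to\infty$ in every closed subsector. Cauchy's estimate on discs of radius $\varepsilon|u|$ gives $\partial\An_n\subset\An_{n+1}$. Thus both $\partial$ and $\theta$ act on $\An_n$.

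By a \emph{formal series} we mean a sum $\widehat y=\sum_su^{-s}p_s(\log u)$, where the $p_s$ are polynomials and $s$ runs through a real sequence increasing to infinity. The components of $\widehat I$ are of this form. Let $\widehat y_n$ be the finite sum of the terms with $s\leq n$. The affine spaces $\widehat y_n+\An_n$ decrease as $n$ grows, and the usual relation $y\sim\widehat y$ means that $y$ belongs to all of them. A function has at most one such expansion.

We next put norms on $\An_n$. By admissibility, for each root $\alpha$ of $\alpha^r=c$ we can fix
\[
v_\alpha\in S\qquad\text{with}\qquad\re(\alpha v_\alpha)=1.
\]
The real linear form $\ell(u):=\re(e^{-i\psi}u)$ is positive on $S$. Consider the sets
\[
\Omega=\{u:|\arg u-\psi|\leq\sigma',\ \ell(u)\geq\rho\},
\]
where $\rho>0$ and $\max_\alpha|\arg v_\alpha-\psi|<\sigma'<\sigma$. Every compact subset of $S$ lies in one of them. Each $\Omega$ is stable under $u\mapsto\tau u$ for $\tau\geq1$ and, by convexity, under $u\mapsto u+\tau v_\alpha$ for $\tau\geq0$. On $\Omega$ we have $|u|\cos\sigma'\leq\ell(u)\leq|u|$. So a holomorphic function $g$ on $S$ lies in $\An_n$ exactly when
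\begin{equation}\label{norm}
\|g\|_\Omega:=\sup_{u\in\Omega}\ell(u)^n|g(u)|
\end{equation}
is finite for every $\Omega$.

For an operator $T$ on $\An_n$, we write $\|T\|\leq M$ if $\|Tg\|_\Omega\leq M\|g\|_\Omega$ for all $g$ and all $\Omega$. If $\|T\|\leq\frac12$, then $\sum_kT^kg$ converges in each of these norms, hence locally uniformly on $S$, to an element of $\An_n$. In that case $1-T$ is bijective, with inverse $\sum_kT^k$.

\subsection{Matching the $I$-functions via a geometric series}

\subsubsection{First order operators}

\begin{lemma}\label{first}
Let $n\geq0$.
\begin{enumerate}
\item If $b\in\C$ and $n+\re b>0$, then $\theta-b$ is bijective on $\An_n$, and $\|(\theta-b)^{-1}\|\leq1/(n+\re b)$.
\item If $\alpha^r=c$, then $\partial-\alpha$ is bijective on $\An_n$, and $\|(\partial-\alpha)^{-1}\|\leq|v_\alpha|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both operators are injective, because $u^b$ and $e^{\alpha u}$ do not lie in $\An_n$. Given $g\in\An_n$, put
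\[
h_1(u):=-\int_1^\infty g(\tau u)\,\tau^{-b-1}\,d\tau,\qquad
h_2(u):=-v_\alpha\int_0^\infty g(u+\tau v_\alpha)\,e^{-\alpha v_\alpha\tau}\,d\tau.
\]
We have $\ell(\tau u)=\tau\ell(u)$ and $\ell(u+\tau v_\alpha)\geq\ell(u)$. Hence the integrals converge uniformly on each $\Omega$, define holomorphic functions on $S$, and satisfy
\[
\|h_1\|_\Omega\leq\|g\|_\Omega\int_1^\infty\tau^{-n-\re b-1}\,d\tau,\qquad
\|h_2\|_\Omega\leq|v_\alpha|\,\|g\|_\Omega\int_0^\infty e^{-\tau}\,d\tau.
\]
These are the stated bounds. Differentiating under the integral sign, we find
\begin{align*}
(\theta-b)h_1&=-\int_1^\infty\frac{d}{d\tau}\bigl[g(\tau u)\tau^{-b}\bigr]d\tau=g,\\
(\partial-\alpha)h_2&=-\int_0^\infty\frac{d}{d\tau}\bigl[g(u+\tau v_\alpha)e^{-\alpha v_\alpha\tau}\bigr]d\tau=g.\qedhere
\end{align*}
\end{proof}

\subsubsection{The Picard-Fuchs operator}

The first bound in Lemma \ref{first} tends to zero as $n$ grows, while the second does not depend on $n$. This is all we need.

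\begin{prop}\label{invert}
For all large $n$, the map $\D:\An_n\to\An_{n-r}$ is bijective.
\end{prop}

\begin{proof}
Let $Q(x):=x(x-1)\cdots(x-r+1)$, so that $Q(\theta)=u^r\partial^r$. By Lemma \ref{first}(1), $Q(\theta)$ and $U(\theta)$ are commuting bijections of $\An_n$ for large $n$. The polynomials $VQ$ and $U$ are monic of the same degree, say $VQ=\prod_i(x-a_i)$ and $U=\prod_i(x-b_i)$. By the same lemma, the operator
\[
R:=V(\theta)Q(\theta)U(\theta)^{-1}=\prod_i\bigl(1+(b_i-a_i)(\theta-b_i)^{-1}\bigr)
\]
satisfies $\|R-1\|=O(1/n)$. By Lemma \ref{first}(2), $\partial^r-c=\prod_\alpha(\partial-\alpha)$ has an inverse on $\An_n$ of norm at most $\prod_\alpha|v_\alpha|$. So $T:=c\,(\partial^r-c)^{-1}(R-1)$ satisfies $\|T\|\leq\frac12$ for large $n$. Now
\begin{equation}\label{key}
\D\,Q(\theta)U(\theta)^{-1}=Q(\theta)-c\,u^rR=u^r(\partial^r-cR)=u^r(\partial^r-c)(1-T).
\end{equation}
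The operators $Q(\theta)U(\theta)^{-1}$, $\partial^r-c$ and $1-T$ are bijections of $\An_n$, and multiplication by $u^r$ is a bijection from $\An_n$ to $\An_{n-r}$.
\end{proof}

\begin{cor}\label{lift}
If a formal series $\widehat y$ satisfies $\D\widehat y=0$, then there is exactly one holomorphic function $y$ on $S$ with $\D y=0$ and $y\sim\widehat y$.
\end{cor}

\begin{proof}
The finite sum $\D\widehat y_n$ equals $-\D(\widehat y-\widehat y_n)$ as a formal series. It therefore contains only terms $u^{-s}(\log u)^i$ with $s>n-r$, and so lies in $\An_{n-r}$. By Proposition \ref{invert}, for each large $n$ the space $\widehat y_n+\An_n$ contains exactly one solution of $\D y=0$. Since these spaces are nested, it is the same solution for all large $n$.
\end{proof}

\subsubsection{Proof of Theorems \ref{fano} and \ref{general}}

By Lemma \ref{solutions}, Corollary \ref{lift} applies to each component of $\widehat I$. Thus there is exactly one $\widehat H$-valued solution $Y$ of $\D Y=0$ on $S$ with $Y\sim\widehat I$. By Corollary \ref{basis}, the assignment $L\mapsto L\cdot I$ is a bijection from linear maps $H\to\widehat H$ to $\widehat H$-valued solutions. Hence exactly one $L$ satisfies $L\cdot I\sim\widehat I$.

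Suppose that a linear form $\lambda$ on $\widehat H$ vanishes on the image of $L$. Then $0\sim\lambda(\widehat I)$, so $\lambda(\widehat I)=0$, and Lemma \ref{solutions} gives $\lambda=0$. Therefore $L$ is surjective. Its kernel has dimension $\dim H-\dim\widehat H=r$. \qed

\begin{remark}
By uniqueness, $L$ is unchanged if $S$ is replaced by an admissible subsector. Two nearby admissible half-planes have an admissible intersection, so $L$ stays constant while a half-plane rotates between two consecutive non-admissible positions. The expansion thus holds on a sector of opening $\pi+2\pi/r$ in $\arg u$, that is, of opening $(r+2)\pi$ on the Riemann surface of $\log q$.
\end{remark}

\begin{remark}
Admissibility is also necessary for uniqueness when $\widehat H\neq0$. A non-admissible sector lies in a half-plane $\re(\alpha u)<0$. It is classical that $\D y=0$ has a non-zero solution decaying exponentially in that half-plane, given by a Meijer $G$-function; see \cite{Barnes} and \cite[Section 5.7]{Luke}. Adding it to a component of $L\cdot I$ changes $L$ but not the expansion. This fact plays no part in the proof above.
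\end{remark}

\subsection{Example: the quadric surface}\label{example}

Let $W=x_1^2+x_2^2+x_3^2+x_4^2$. Then $r=2$, $q=u^2$ and $\alpha=\pm4$, and
\[
\D=\theta^3-16u^2(\theta+1),\qquad\widehat I=-\Bigl(\frac1u+\frac1{32u^3}+\cdots\Bigr)\phi_0.
\]
The operator $\D$ annihilates the product of any two solutions of the Bessel equation $\theta^2y=4u^2y$. In particular it annihilates
\[
Y_\pm(u):=\pm\frac{4i}{\pi}\,K_0(2u)\,K_0(2e^{\mp\pi i}u)\,\phi_0.
\]
Recall that $K_0(z)\sim\sqrt{\pi/(2z)}\,e^{-z}(1-\frac1{8z}+\cdots)$ for $|\arg z|<3\pi/2$; see \cite[Chapter 7]{Olver}. So $Y_\pm$ has a power series expansion for $-\pi/2<\pm\arg u<3\pi/2$. This expansion is a formal solution with leading term $-\phi_0/u$, and hence equals $\widehat I$. It follows that $L_{\mathrm{GW}}\cdot\IGW$ is $Y_+$ for the upper half-plane and $Y_-$ for the lower half-plane.

The right half-plane, which corresponds to $|\arg q|<\pi$, is not admissible. There both $Y_+$ and $Y_-$ are asymptotic to $\widehat I$, although
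\[
Y_+-Y_-=\frac{8i}{\pi}K_0(2u)^2\,\phi_0\neq0.
\]
On that sector the linear map exists but is not unique.

\end{document}
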